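\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\sW}{\mathscr W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Local invariants of arbitrarily curved non-commutative tori]{Local invariants of arbitrarily curved non-commutative tori: a closed formula and the Gauss--Bonnet theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, free of recursion, for all local invariants (heat kernel coefficients) of a parabolic differential operator of any order on a non-commutative $d$-torus. The coefficients of the principal symbol need not commute or be self-adjoint. This extends the recursive formula of van Nuland, Sukochev and Zanin, which covers conformal deformations of the flat Laplacian. For $d=2$ we compute the total scalar curvature of every metric with respect to every volume density. For a Riemannian metric it is never positive, and it vanishes exactly for the multiples of the spectral density. Hence the Gauss--Bonnet theorem holds for the Laplace--Beltrami operator of Sukochev and Zanin for all Riemannian metrics. For the operator of Ha and Ponge it holds if and only if the entries of the metric commute.
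\end{abstract}

\maketitle

\section{Introduction}

On a non-commutative space, curvature is read off from the heat trace. The standard testing ground for this idea is the non-commutative torus $\mathbb T^d_\theta$, whose definition is recalled in Section \ref{sct:NCT}. We consider differential operators
\begin{equation}\label{eq:P}
P=\sum_{|\alpha|\leq r}\lambda_l(a_\alpha)D^\alpha,\qquad a_\alpha\in C^\infty(\mathbb T^d_\theta),\quad r\geq1,
\end{equation}
with principal symbol $x(\xi)=\sum_{|\alpha|=r}a_\alpha\xi^\alpha$. We call $P$ \emph{parabolic} if the spectrum of $x(u)$ lies in $\{\Re z>0\}$ for every $u\in\mathbb S^{d-1}$. This forces $r$ to be even. The local invariants $I_k(P)$ are defined by the expansion
\begin{equation}\label{eq:expansion}
\Tr(\lambda_l(y)e^{-tP})\sim\sum_{k\geq0}t^{\frac{k-d}{r}}\tau(y\,I_k(P)),\quad t\downarrow0\qquad(y\in L_\infty(\mathbb T^d_\theta)).
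\end{equation}

Most of the literature concerns conformal deformations of the flat metric, for which $r=2$ and $x(\xi)=x|\xi|^2$ with a single positive element $x$. The invariants $I_2$ and $I_4$ of such a two-torus were computed in \cite{CM,FK2} and \cite{CF}, and the part played by divided differences was explained by Lesch \cite{Lesch}; see also \cite{Liu}. Van Nuland, Sukochev and Zanin \cite[Theorem 3.3]{vNSZ} treated all $k$ and $d$. They express $I_k(P)$ through multilinear maps that are defined by a recursion, and unwinding this recursion produces a sum of multiple operator integrals.

Less is known beyond the conformal case. General Riemannian metrics were introduced by Rosenberg \cite{Rosenberg}, and their Laplace--Beltrami operators by Ha and Ponge \cite{HP}. Sukochev and Zanin \cite{SZ} proved \eqref{eq:expansion} for such operators and gave a recursive algorithm for the integrand of $I_k$. Ghorbanpour and Khalkhali \cite{GK} computed $I_2$ when all entries of the metric are functions of one self-adjoint element. On ordinary manifolds, the first invariants of operators with a matrix-valued principal symbol were studied in \cite{AB,IM1,IM2}, and non-recursive formulas are known for the scalar Laplacian \cite{Polterovich}.

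Our main result, Theorem \ref{thm:main}, removes both the conformal hypothesis and the recursion from the theorem of \cite{vNSZ}. For every parabolic $P$ it writes $I_k(P)$ as a finite sum, indexed by lattice paths, of spherical integrals of multiple operator integrals. The coefficients are products of binomial coefficients. The hypothesis is the natural limit, since $-P$ generates an analytic semigroup only if $P$ is parabolic.

We then turn to the Gauss--Bonnet theorem, which is the statement that $\tau(I_2)=0$ for the Laplacian of a two-torus. It was proved for conformal deformations in \cite{CT,FK1} and for the functional metrics in \cite{GK}; see \cite{DS} for a related family of Dirac operators. For a general metric one must first choose a substitute for $\sqrt{\det g}$, and \cite{HP} and \cite{SZ} make different choices. Theorem \ref{thm:GB} settles the question for every Riemannian metric and every choice of density.

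Lee and Ponge \cite{LP} have recently constructed complex powers of elliptic operators on $\mathbb T^d_\theta$. Their introduction announces forthcoming work on heat asymptotics under the same spectral hypothesis, on variational formulas, and on an extension of the theorem of \cite{CT} to arbitrary metrics and dimensions. The form of that extension is not stated there, so we cannot compare it with ours. We claim no novelty for the existence of \eqref{eq:expansion} or for the variational formula of Lemma \ref{lem:variation}. Both adapt classical arguments, and we prove them to keep the paper self-contained.

\textbf{This paper is structured as follows.} Section \ref{sct:prelim} fixes notation and Section \ref{sct:results} states the results. Section \ref{sct:groundwork} constructs the heat semigroup. Theorem \ref{thm:main} is proved in Sections \ref{sct:symbols} and \ref{sct:proof}. Section \ref{sct:k=2} deals with $k=2$, and Section \ref{sct:GB} with the Gauss--Bonnet theorem.

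\section{Preliminaries}\label{sct:prelim}

We use the usual notation for multi-indices in $\mathbb Z_+^d$, with $|\alpha|=\sum_i\alpha_i$, with $\beta\leq\alpha$ meant coordinatewise, and with $\binom\alpha\beta=\prod_i\binom{\alpha_i}{\beta_i}$. The surface measure on $\mathbb S^{d-1}$ is $du$. The letter $C$ denotes constants that may change from line to line.

\subsection{Non-commutative torus}\label{sct:NCT}
Let $d\geq2$ and let $\theta$ be a real antisymmetric $d\times d$ matrix. Let $U_1,\ldots,U_d$ be the universal unitaries with $U_kU_l=e^{2\pi i\theta_{kl}}U_lU_k$, and put $U^m=U_1^{m_1}\cdots U_d^{m_d}$ for $m\in\mathbb Z^d$. The algebra $\cA=C^\infty(\mathbb T^d_\theta)$ consists of the series $\sum_mb_mU^m$ with rapidly decreasing coefficients. It carries the faithful trace $\tau(b)=b_0$ and the derivations $D_iU^m=m_iU^m$, which satisfy $\tau\circ D_i=0$ and $(D_ib)^*=-D_i(b^*)$.

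The $U^m$ form an orthonormal basis of $L_2=L_2(\mathbb T^d_\theta)$. The algebra $\cA$ acts on $L_2$ by left multiplication $\lambda_l$, and its weak closure is $L_\infty(\mathbb T^d_\theta)$. The norms $\|b\|_{(N)}=\sum_{|\gamma|\leq N}\|D^\gamma b\|_\infty/\gamma!$ make $\cA$ a Fr\'echet algebra with continuous inversion. Both $\cA$ and $M_2(\cA)$ are stable under holomorphic functional calculus; see \cite{HLP,HP}. We put $\Delta=\sum_iD_i^2$, and we give the operator \eqref{eq:P} the Sobolev domain $W^r=\operatorname{dom}(1+\Delta)^{r/2}$.

\subsection{Multiple operator integrals}
Let $x,b_1,\ldots,b_n\in\cA$, and let $f$ be holomorphic on a convex neighbourhood of $\spec(x)$. With a contour that winds once around $\spec(x)$, set
\begin{equation}\label{eq:MOI}
T^x_{f^{[n]}}(b_1,\ldots,b_n):=\frac1{2\pi i}\oint f(z)\,(z-x)^{-1}b_1(z-x)^{-1}\cdots b_n(z-x)^{-1}\,dz\in\cA.
\end{equation}
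The divided difference $f^{[n]}(z_0,\ldots,z_n)$ equals $\frac1{2\pi i}\oint f(z)\prod_j(z-z_j)^{-1}dz$. Hence, for self-adjoint $x$, this is the multiple operator integral used in \cite{vNSZ}. If $f$ is a polynomial of degree less than $n$, then \eqref{eq:MOI} vanishes, as one sees by pushing the contour to infinity. So \eqref{eq:MOI} depends on $f$ only through $f^{(n)}$.

\section{Summary of main results}\label{sct:results}

\subsection{Combinatorial structure}

\begin{defi}\label{def:words}
A \emph{letter} is a triple $(\alpha,\beta,\gamma)$ of multi-indices such that $|\alpha|\leq r$ and $\beta\leq\alpha$, the triples with $|\alpha|=r$ and $\beta=\gamma=0$ being excluded. Its \emph{weight} is $r-|\alpha|+|\beta|$.

Let $k\in\mathbb Z$ and $\eta\in\mathbb Z_+^d$. To a word $w=((\alpha_l,\beta_l,\gamma_l))_{l=1}^n$ of length $n\geq0$ we attach the lattice path
$$\eta_0=\eta,\qquad\eta_l=\eta_{l-1}+\beta_l-\gamma_l.$$
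Let $\sW_k(\eta)$ be the set of words of total weight $k$ such that $\gamma_l\leq\eta_{l-1}$ for all $l$ and $\eta_n=0$. For such a word put
$$c(w)=\prod_{l=1}^n\binom{\alpha_l}{\beta_l}\binom{\eta_{l-1}}{\gamma_l},\qquad\kappa(w)=\sum_{l=1}^n(\alpha_l-\beta_l).$$
We abbreviate $\sW_k=\sW_k(0)$.
\end{defi}

Informally, the $l^{\text{th}}$ letter absorbs $\gamma_l$ of the $\eta_{l-1}$ derivatives arriving from its left, and sends $\beta_l$ new ones to its right.

Every letter satisfies $r-|\alpha|+|\beta|+|\gamma|\geq1$. Over a word in $\sW_k(\eta)$ these numbers add up to at most $2k+|\eta|$, so $\sW_k(\eta)$ is finite. For $w\in\sW_k$ we have
\begin{equation}\label{eq:length}
|\kappa(w)|=rn-k,\qquad k/r\leq n\leq2k.
\end{equation}

Write $\sigma=(d-k)/r$, and define for $\Re z>0$
$$G_k(z)=\begin{cases}\frac1r\Gamma(\sigma)z^{-\sigma}&\text{if }-\sigma\notin\mathbb Z_+,\\[2pt]
\frac{(-1)^{j+1}}{r\,j!}z^j\log z&\text{if }-\sigma=j\in\mathbb Z_+.\end{cases}$$
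In both cases
\begin{equation}\label{eq:Gn}
G_k^{(n)}(z)=\frac{(-1)^n}{r}\Gamma(n+\sigma)z^{-n-\sigma}\qquad\text{whenever }n+\sigma>0.
\end{equation}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $P$ be as in \eqref{eq:P}. Then $-P$ generates an analytic semigroup on $L_2$ if and only if $P$ is parabolic. In that case \eqref{eq:expansion} holds, and for every $k\in\mathbb Z_+$,
\begin{equation}\label{eq:main}
I_k(P)=\sum_{w\in\sW_k}c(w)\int_{\mathbb S^{d-1}}u^{\kappa(w)}\,T^{x(u)}_{G_k^{[n]}}\big(D^{\gamma_1}a_{\alpha_1},\ldots,D^{\gamma_n}a_{\alpha_n}\big)\,du,
\end{equation}
where $w=((\alpha_l,\beta_l,\gamma_l))_{l=1}^n$. In particular $I_k(P)\in C^\infty(\mathbb T^d_\theta)$, and $I_k(P)=0$ for odd $k$.
\end{thm}

\begin{rem}
The integral over the sphere cannot in general be done in elementary terms. Already for $P=D_1^4+sD_1^2D_2^2+D_2^4$ on $\mathbb T^2_\theta$, with a scalar $s>-2$, the invariant $I_0(P)=\frac{\sqrt\pi}4\int_{\mathbb S^1}x(u)^{-1/2}du$ is a complete elliptic integral.
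\end{rem}

\subsection{Consequences of the main result}

In the conformal case the spherical integrals are explicit. We then obtain in closed form the expansion that \cite[Corollary 3.7]{vNSZ} generates by computer.

\begin{cor}\label{cor:conformal}
Let $r=2$ and $x(\xi)=x|\xi|^2$ with $x$ positive and invertible. Let $k$ be even, and let $F_{k,d}$ be a primitive of order $k/2$ of $z^{-d/2}$. Then
$$I_k(P)=(-1)^{\frac k2}\pi^{\frac d2}\sum_{w\in\sW_k}c(w)\,c_d(\kappa(w))\,T^x_{F_{k,d}^{[n]}}\big(D^{\gamma_1}a_{\alpha_1},\ldots,D^{\gamma_n}a_{\alpha_n}\big).$$
Here $c_d(\kappa)=\frac{(d-2)!!\prod_i(\kappa_i-1)!!}{(|\kappa|+d-2)!!}$ if all $\kappa_i$ are even, and $c_d(\kappa)=0$ otherwise.
\end{cor}

The scalar curvature $I_2$ of a general second order operator is written out in Section \ref{sct:k=2}.

Now let $d=2$. A \emph{Hermitian metric} is a positive invertible $g=(g_{ij})\in M_2(\cA)$, and we write $g^{-1}=(g^{ij})$. Following \cite{HP,SZ}, we call $g$ \emph{Riemannian} if all $g_{ij}$ and all $g^{ij}$ are self-adjoint. A \emph{density} is a positive invertible $\nu\in\cA$. The Laplace--Beltrami operator of \cite{HP} and its total scalar curvature are
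$$\Delta_{g,\nu}=\lambda_l(\nu^{-1})\sum_{i,j=1}^2D_i\,\lambda_l(\nu^{\frac12}g^{ij}\nu^{\frac12})\,D_j,\qquad\chi(g,\nu)=\tau(I_2(\Delta_{g,\nu})).$$
The kernel of $\Delta_{g,\nu}$ is $\mathbb C1$, so its zeta function satisfies $\zeta(0)=\chi(g,\nu)-1$. Two densities have been attached to $g$:
$$\nu(g)=\exp\Big(\frac12\tr\log g\Big),\qquad\tilde\nu(g)=\frac1{2\pi}\int_{\mathbb S^1}\Big(\sum_{i,j}g^{ij}u_iu_j\Big)^{-1}du,$$
where $\tr$ is the sum of the diagonal entries. The first is used in \cite{HP}. The second is used in \cite{SZ}, and is called the spectral density in \cite{Ponge}.

\begin{thm}\label{thm:GB}
Let $g$ be a Riemannian metric on $\mathbb T^2_\theta$.
\begin{enumerate}[{\rm(i)}]
\item For every density $\nu$ we have $\chi(g,\nu)\leq0$. Equality holds if and only if $\nu$ is a scalar multiple of $\tilde\nu(g)$.
\item We have $\chi(g,\nu(g))=0$ if and only if the entries of $g$ commute with each other.
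\end{enumerate}
\end{thm}

\begin{ex}
The metric $g=\operatorname{diag}(3+U_1+U_1^*,\,3+U_2+U_2^*)$ is Riemannian, and its entries commute only if $\theta_{12}\in\mathbb Z$. So on every two-torus that is actually non-commutative, $\chi(g,\nu(g))<0=\chi(g,\tilde\nu(g))$.
\end{ex}

The last result shows what happens when the self-adjointness conditions are dropped.

\begin{thm}\label{thm:Hermitian}
Let $g$ be a Hermitian metric on $\mathbb T^2_\theta$.
\begin{enumerate}[{\rm(i)}]
\item There is a density $\nu$ with $\chi(g,\nu)=0$.
\item We have $\chi(g,\tilde\nu(g))\geq0$. If the entries $g_{ij}$ are self-adjoint, then equality holds if and only if $g$ is Riemannian.
\end{enumerate}
\end{thm}

Both theorems are derived from a formula for $\chi(g,\nu)$ that holds for all $g$ and $\nu$, namely \eqref{eq:chi}.

\section{Groundwork}\label{sct:groundwork}

For $\xi\in\mathbb R^d$ we decompose $P_\xi:=\sum_\alpha\lambda_l(a_\alpha)(D+\xi)^\alpha$ as $\sum_{j=0}^rQ_j(\xi)$, where
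\begin{equation}\label{eq:Qj}
Q_j(\xi)=\sum_{\substack{\beta\leq\alpha\\r-|\alpha|+|\beta|=j}}\binom\alpha\beta\xi^{\alpha-\beta}\lambda_l(a_\alpha)D^\beta.
\end{equation}
Thus $Q_j$ is homogeneous of degree $r-j$ in $\xi$, and $Q_0(\xi)=\lambda_l(x(\xi))$. The Leibniz rule gives
\begin{equation}\label{eq:shift}
P(bU^m)=(P_mb)U^m\qquad(b\in\cA,\ m\in\mathbb Z^d).
\end{equation}

A \emph{compact family} is a set of parabolic operators of order $r$ whose coefficients range over a compact subset of the relevant power of $\cA$. For such a family, the spectra of all the $x(u)$ lie in one compact subset of $\{\Re z>0\}$.

\begin{prop}\label{prop:semigroup}
The operator $-P$ generates an analytic semigroup if and only if $P$ is parabolic. In that case $e^{-tP}$ is trace class for $t>0$. Moreover, $\|e^{-tP}\|_{W^r\to W^r}\leq C$ for $0\leq t\leq1$, uniformly over compact families.
\end{prop}

\begin{proof}
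For $q:\mathbb Z^d\to\cA$ define $\Op(q)U^m=q(m)U^m$. Expand each $q(m)$ in its Fourier series. This gives $\Op(q)=\sum_j\lambda_l(U^j)M_j$, where $M_j$ is diagonal and has norm at most $C(1+|j|)^{-d-1}\sup_m\|q(m)\|_{(d+1)}$. Hence
$$\|\Op(q)\|\leq C\sup_m\|q(m)\|_{(d+1)}.$$

Let $P$ run over a compact family. Choose $\omega<\pi/2$ such that all $\spec(x(u))$ lie in $\{|\arg z|<\omega\}$. By compactness and homogeneity,
$$\|(z-x(\xi))^{-1}\|_{(N)}\leq C_N(|z|+|\xi|^r)^{-1}\qquad(|\arg z|\geq\omega).$$
For such $z$ with $|z|\geq1$, put $R_z=\Op((z-x(\cdot))^{-1})$. By \eqref{eq:shift}, applied also to the operators $D^\alpha$, we get $\|R_z\|\leq C/|z|$ and $\|R_z\|_{L_2\to W^r}\leq C$, and
$$\|1-(z-P)R_z\|\leq C\sup_m\frac{(1+|m|)^{r-1}}{|z|+|m|^r}\leq C|z|^{-1/r}.$$
So $z-P:W^r\to L_2$ has a right inverse when $|z|$ is large. The formal adjoint of $P$ has principal symbol $x(\xi)^*$, so the same argument applies to it. This shows that $z-P$ is injective. Therefore
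\begin{equation}\label{eq:resolvent}
|z|\,\|(z-P)^{-1}\|+\|(z-P)^{-1}\|_{L_2\to W^r}\leq C\qquad(|\arg z|\geq\omega,\ |z|\geq z_0).
\end{equation}

By \cite[Chapter 2]{Pazy}, this means that $-P$ generates an analytic semigroup, given by the contour integral of $e^{-tz}(z-P)^{-1}$. The semigroup is bounded on $L_2$ for $t\leq1$ and commutes with $P$. The graph norm of $P$ is equivalent to the norm of $W^r$ by \eqref{eq:resolvent}, which gives the stated bound. For $t>0$ the operator $e^{-tP}$ maps $L_2$ boundedly into $W^r$, so it lies in the Schatten class $\mathcal L_{d+1}$. By the semigroup law it is trace class.

Conversely, let $-P$ generate an analytic semigroup. Then $P$ is closed, and there is $z_0>0$ with $\|v\|_{W^r}\leq C\|(z+P)v\|_2$ for $\Re z\geq z_0$. Take $v=bU^m$ and $z=z_0+|m|^r\zeta$, where $b\in\cA$ and $\Re\zeta\geq0$. Divide by $|m|^r$, and let $|m|\to\infty$ with $m/|m|\to u$. We obtain $\|b\|_2\leq C\|(\zeta+x(u))b\|_2$. So the closed left half-plane contains no approximate eigenvalue of $x(u)$, and hence no boundary point of $\spec(x(u))$. As it is connected and unbounded, it does not meet $\spec(x(u))$.
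\end{proof}

\section{The closed formula at the level of symbols}\label{sct:symbols}

From now on $P$ is parabolic. For $z\notin\spec(x(\xi))$ define $q_k(\xi,z)\in\cA$ by Seeley's recursion \cite{Seeley}: $q_k=0$ for $k<0$, and
\begin{equation}\label{eq:Seeley}
zq_k-\sum_{j=0}^rQ_j(\xi)q_{k-j}=\delta_{k,0}.
\end{equation}
The recursion can be solved once all derivatives of $q_k$ are treated together.

\begin{lem}\label{lem:words}
Let $R=(z-x(\xi))^{-1}$. For all $k\in\mathbb Z$ and $\eta\in\mathbb Z_+^d$,
$$D^\eta q_k=\sum_{w\in\sW_k(\eta)}c(w)\,\xi^{\kappa(w)}\,R\,(D^{\gamma_1}a_{\alpha_1})\,R\cdots(D^{\gamma_n}a_{\alpha_n})\,R.$$
\end{lem}

\begin{proof}
Both sides vanish for $k<0$. For $k\geq0$, insert \eqref{eq:Qj} in \eqref{eq:Seeley} and apply $D^\eta$ with the Leibniz rule. The terms with $|\alpha|=r$ and $\beta=\gamma=0$ add up to $x(\xi)D^\eta q_k$. The remaining terms are indexed by the letters with $\gamma\leq\eta$. Hence
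$$D^\eta q_k=\delta_{k,0}\delta_{\eta,0}R+\sum_{\substack{(\alpha,\beta,\gamma)\text{ a letter}\\\gamma\leq\eta}}\binom\alpha\beta\binom\eta\gamma\xi^{\alpha-\beta}R\,(D^\gamma a_\alpha)\,D^{\eta+\beta-\gamma}q_{k-(r-|\alpha|+|\beta|)}.$$
The sum over $\sW_k(\eta)$ satisfies the same identity, as one sees by splitting off the first letter of each non-empty word. In each term on the right, the quantity $2k+|\eta|$ has dropped by $2(r-|\alpha|)+|\beta|+|\gamma|\geq1$. The lemma follows by induction on $2k+|\eta|$.
\end{proof}

Put $f_t(z)=e^{-tz}$ and $e_k(t,\xi)=\frac1{2\pi i}\oint f_t(z)q_k(\xi,z)\,dz$. By Lemma \ref{lem:words},
\begin{equation}\label{eq:ek}
e_k(t,\xi)=\sum_{w\in\sW_k}c(w)\,\xi^{\kappa(w)}\,T^{x(\xi)}_{f_t^{[n]}}\big(D^{\gamma_1}a_{\alpha_1},\ldots,D^{\gamma_n}a_{\alpha_n}\big).
\end{equation}

\begin{lem}\label{lem:ek}
The functions $e_k$ have the following properties.
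\begin{enumerate}[{\rm(i)}]
\item $\partial_te_k+\sum_{j=0}^rQ_j(\xi)e_{k-j}=0$ and $e_k(0,\xi)=\delta_{k,0}$.
\item $e_k(t,\xi)=t^{k/r}e_k(1,t^{1/r}\xi)$ for $t>0$.
\item The map $\xi\mapsto e_k(1,\xi)$ is a Schwartz function on $\mathbb R^d$ with respect to each norm $\|\cdot\|_{(N)}$, uniformly over compact families.
\end{enumerate}
\end{lem}

\begin{proof}
The equation in (i) is the contour integral of \eqref{eq:Seeley} against $f_t$. The initial condition follows from \eqref{eq:ek}, since $f_0=1$ and $\sW_0$ consists of the empty word alone. A change of variable in \eqref{eq:MOI} gives
\begin{equation}\label{eq:scaling}
T^{tx}_{f_1^{[n]}}=t^{-n}T^x_{f_t^{[n]}}.
\end{equation}
Together with \eqref{eq:length}, this proves (ii).

For (iii), smoothness is clear because the contour can be kept fixed locally in $\xi$. Each $\xi$-derivative of \eqref{eq:ek} is a finite sum of multiple operator integrals $T^{x(\xi)}_{f_1^{[n']}}$ whose coefficients and arguments are polynomial in $\xi$. For $|\xi|\geq1$, apply \eqref{eq:scaling} with $t=|\xi|^r$. Use one contour in a half-plane $\{\Re z\geq\delta\}$, $\delta>0$, that surrounds all $\spec(x(u))$. Each term is then bounded by a polynomial times $e^{-\delta|\xi|^r}$.
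\end{proof}

\section{Proof of the main theorem}\label{sct:proof}

We expand a slightly more general trace, which will be needed in Section \ref{sct:k=2}. Let $B=\sum_{|\alpha|\leq\ell}\lambda_l(y_\alpha)D^\alpha$ with $0\leq\ell\leq r$ and $y_\alpha\in L_\infty(\mathbb T^d_\theta)$. As in \eqref{eq:Qj}, write $B_\xi=\sum_{j=0}^\ell B_j(\xi)$ with $B_j$ homogeneous of degree $\ell-j$. The use of Poisson summation below follows \cite{SZ}.

\begin{prop}\label{prop:trace}
As $t\downarrow0$,
$$\Tr(Be^{-tP})\sim\sum_{k\geq0}t^{\frac{k-d-\ell}r}\sum_{j=0}^\ell\int_{\mathbb R^d}\tau\big(B_j(\xi)e_{k-j}(1,\xi)\big)\,d\xi,$$
uniformly for $P$ in a compact family and for bounded $\|y_\alpha\|_\infty$.
\end{prop}

\begin{proof}
The operator $Be^{-tP}=(Be^{-tP/2})e^{-tP/2}$ is trace class. Fix $K\geq r+d$, let $t\leq1$, and put $v_m(t)=\sum_{k\leq K}e_k(t,m)U^m$. By \eqref{eq:shift} and Lemma \ref{lem:ek}(i), we have $v_m(0)=U^m$ and
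$$(\partial_t+P)v_m(t)=\varepsilon_m(t):=\sum_{k\leq K<k+j}\big(Q_j(m)e_k(t,m)\big)U^m.$$
By homogeneity,
$$Q_j(m)e_k(t,m)=t^{\frac{k+j-r}r}Q_j(t^{1/r}m)\,e_k(1,t^{1/r}m).$$
We also have $\|bU^m\|_{W^r}\leq Ct^{-1}(1+t^{1/r}|m|)^r\|b\|_{(r)}$. So Lemma \ref{lem:ek}(iii) gives
$$\sum_m\|\varepsilon_m(t)\|_{W^r}\leq Ct^{\frac{K+1-2r}r}\sum_m(1+t^{1/r}|m|)^{-d-1}\leq Ct^{\frac{K+1-2r-d}r}.$$

Duhamel's formula reads $v_m(t)-e^{-tP}U^m=\int_0^te^{-(t-t')P}\varepsilon_m(t')\,dt'$. Since $B:W^r\to L_2$ is bounded, Proposition \ref{prop:semigroup} yields
$$\Tr(Be^{-tP})=\sum_m\langle U^m,Bv_m(t)\rangle+O\big(t^{\frac{K+1-r-d}r}\big).$$
Let $\varphi_{jk}(\xi)=\tau(B_j(\xi)e_k(1,\xi))$, which is a Schwartz function. Then
$$\langle U^m,Bv_m(t)\rangle=\sum_{k\leq K}\sum_{j=0}^\ell t^{\frac{k+j-\ell}r}\varphi_{jk}(t^{1/r}m).$$
Poisson summation gives $\sum_m\varphi_{jk}(t^{1/r}m)=t^{-d/r}\int\varphi_{jk}+O(t^\infty)$. As $K$ is arbitrary, the proof is complete.
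\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is in Proposition \ref{prop:semigroup}. Proposition \ref{prop:trace} with $B=\lambda_l(y)$ gives \eqref{eq:expansion} with $I_k(P)=\int_{\mathbb R^d}e_k(1,\xi)\,d\xi$. In polar coordinates, by Lemma \ref{lem:ek}(ii),
$$I_k(P)=\frac1r\int_{\mathbb S^{d-1}}\int_0^\infty t^{\sigma-1}e_k(t,u)\,dt\,du,\qquad\sigma=\frac{d-k}r.$$
Insert \eqref{eq:ek} and consider a word of length $n$. By \eqref{eq:length} we have $n+\sigma\geq d/r>0$. The multiple operator integral of this word does not change when $f_t$ is replaced by
$$\tilde f_t(z)=e^{-tz}-\mathbf 1_{t<1}\sum_{j<n}\frac{(-tz)^j}{j!}.$$
The integral $G(z)=\frac1r\int_0^\infty t^{\sigma-1}\tilde f_t(z)\,dt$ converges absolutely and locally uniformly for $\Re z>0$. It can therefore be exchanged with the contour integral in \eqref{eq:MOI}. By \eqref{eq:Gn},
$$G^{(n)}(z)=\frac{(-1)^n}r\int_0^\infty t^{n+\sigma-1}e^{-tz}\,dt=G_k^{(n)}(z).$$
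This proves \eqref{eq:main}. If $k$ is odd, then $|\kappa(w)|=rn-k$ is odd while $x(-u)=x(u)$, so each integral in \eqref{eq:main} vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conformal}]
We have $x(u)=x$ on the sphere, and the mean of $u^\kappa$ is $c_d(\kappa)$ by \cite{Folland}. The sphere has volume $2\pi^{d/2}/\Gamma(d/2)$. By \eqref{eq:Gn}, this volume times $G_k^{(k/2)}$ equals $(-1)^{k/2}\pi^{d/2}z^{-d/2}$. Every word in $\sW_k$ has length at least $k/2$, so the choice of primitive is irrelevant.
\end{proof}

\section{The case $k=2$: scalar curvature}\label{sct:k=2}

\subsection{The local formula}
Let $P=\sum\lambda_l(a_{ij})D_iD_j+\sum\lambda_l(a_i)D_i+\lambda_l(a_0)$ be parabolic, with $a_{ij}=a_{ji}$. For $u\in\mathbb S^{d-1}$ put
$$x=x(u),\qquad x^i=2\sum_ja_{ij}u_j,\qquad v=\sum_ia_iu_i,\qquad T=T^{x(u)}_{G_2^{[n]}},$$
where $n$ is the number of arguments. Letters of weight $2$ contribute $a_0$, $a_i$ or $a_{ij}$. Letters of weight $1$ contribute $v$, $x^i$ or their derivatives. Letters of weight $0$ contribute derivatives of $x$. Listing $\sW_2$, and summing over repeated indices, we get
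\begin{align*}
I_2(P)=\int_{\mathbb S^{d-1}}\Big(&T(a_0)+T(a_i,D_ix)+T(a_{ij},D_iD_jx)+2T(a_{ij},D_ix,D_jx)\\
&+T(v,v)+T(v,x^i,D_ix)+T(x^i,D_ix,v)+T(x^i,D_iv)\\
&+T(x^i,v,D_ix)+T(x^i,D_ix,x^j,D_jx)+T(x^i,D_ix^j,D_jx)\\
&+T(x^i,x^j,D_iD_jx)+T(x^i,x^j,D_ix,D_jx)+T(x^i,x^j,D_jx,D_ix)\Big)du.
\end{align*}
If $a_{ij}=x\delta_{ij}$, then the last two terms agree after integration, and the thirteen terms of \cite[Corollary 3.6]{vNSZ} result.

\subsection{Variation of the constant term}
We use the algebra of formal symbols; see \cite{HLP}. Its elements are formal sums $f=\sum_{j\leq N}f_j$, where $f_j:\mathbb R^d\setminus\{0\}\to\cA$ is smooth and positively homogeneous of degree $j$. The associative product is
$$f\star f'=\sum_\beta\frac1{\beta!}\,\partial_\xi^\beta f\,D^\beta f'.$$
A symbol whose leading term is invertible has a two-sided inverse. The operator \eqref{eq:P} has symbol $p=\sum a_\alpha\xi^\alpha$, and $\star$ corresponds to composition. Moreover $(p\star f)(\xi)=P_\xi f(\xi)$, so \eqref{eq:Seeley} says that $p^{-1}=-\sum_kq_k(\cdot,0)$.

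The residue $\res(f)=\int_{\mathbb S^{d-1}}\tau(f_{-d}(u))\,du$ is a trace on this algebra \cite{LNP}. Indeed, $\tau\circ D_i=0$, and a $\xi$-derivative that is homogeneous of degree $-d$ has integral zero over the sphere. Integration by parts in both senses therefore turns $\partial^\beta_\xi f\,D^\beta f'$ into $\partial_\xi^\beta f'\,D^\beta f$ under $\res$.

The next lemma is the analogue of a well-known property of the residue determinant \cite{Scott}.

\begin{lem}\label{lem:variation}
Let $(P_s)_{0\leq s\leq1}$ be parabolic operators of order $r$ whose coefficients are $C^1$ in $s$, and let $p_s$ be their symbols. Then
$$\tau(I_d(P_1))-\tau(I_d(P_0))=-\frac1r\int_0^1\res(\dot p_s\star p_s^{-1})\,ds.$$
\end{lem}

\begin{proof}
Let $N=d+2$ and $V_s=e^{-tP_s/N}$, and write $R=(z-P_s)^{-1}$. By \eqref{eq:resolvent}, the map $s\mapsto V_s$ is $C^1$ with values in $\mathcal B(L_2,W^r)\subseteq\mathcal L_{d+1}$, and $\dot V_s=\frac1{2\pi i}\int e^{-tz/N}R\dot P_sR\,dz$. Since $V_s^{N-1}$ is trace class and commutes with $R$,
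$$\frac d{ds}\Tr(e^{-tP_s})=\frac N{2\pi i}\int e^{-tz/N}\Tr(\dot P_sR^2V_s^{N-1})\,dz=-t\Tr(\dot P_se^{-tP_s}).$$
Integrate over $s$, and compare the coefficients of $t^0$ by Proposition \ref{prop:trace} with $\ell=r$. The left-hand side of the lemma equals
$$-\int_0^1\sum_j\int_{\mathbb R^d}\tau\big(\dot Q_j(\xi)e_{d-j}(1,\xi)\big)\,d\xi\,ds.$$
By Lemma \ref{lem:ek}(ii), the inner integral is $\frac1r\int_{\mathbb S^{d-1}}\int_0^\infty\tau(\dot Q_j(u)e_{d-j}(t,u))\,dt\,du$. Finally, with a contour in the right half-plane,
$$\int_0^\infty e_k(t,u)\,dt=\frac1{2\pi i}\oint\frac{q_k(u,z)}z\,dz=-q_k(u,0).$$
The component of degree $-d$ of $\dot p_s\star p_s^{-1}$ is $-\sum_j\dot Q_jq_{d-j}(\cdot,0)$, so the lemma follows.
\end{proof}

\subsection{The total curvature in dimension two}
In the rest of the paper $d=r=2$. We drop $\lambda_l$. Juxtaposition denotes composition of operators, and the derivative of $b\in\cA$ is written $D_i(b)$.

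Suppose that $x(\xi)=a\xi_1^2+2b\xi_1\xi_2+c\xi_2^2$ is positive and invertible for all $\xi\neq0$. Put
$$H=\frac1{2\pi}\int_{\mathbb S^1}x(u)^{-1}du=\frac1\pi\int_{\mathbb R}x(t,1)^{-1}dt,$$
which is positive and invertible.

If $\mu\in\cA$ has its spectrum in $\{\Im z>0\}$, then $e^{it\mu}$ decays exponentially in $\cA$ as $t\to+\infty$. Differentiating $e^{-it\mu^*}Ye^{it\mu}$ shows that the map $L(X)=X\mu-\mu^*X$ is a bijection of $\cA$, with
\begin{equation}\label{eq:Sylvester}
L^{-1}(iY)=\int_0^\infty e^{-it\mu^*}Ye^{it\mu}\,dt.
\end{equation}

The next lemma is the classical factorisation of a positive quadratic pencil \cite{Markus}. We include a proof because the factors must be smooth.

\begin{lem}\label{lem:factor}
There is a unique $\mu\in\cA$ with spectrum in $\{\Im z>0\}$ such that
$$x(\xi)=(\xi_1+\mu^*\xi_2)\,a\,(\xi_1+\mu\xi_2).$$
It satisfies
\begin{equation}\label{eq:muH}
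\mu H-H\mu^*=2ia^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathsf C=\left(\begin{smallmatrix}0&1\\-a^{-1}c&-2a^{-1}b\end{smallmatrix}\right)$ act on $L_2\oplus L_2$. The operator $z-\mathsf C$ is invertible exactly when $x(z,1)$ is, and the $(1,2)$ entry of its inverse is then $x(z,1)^{-1}a$. So $\mathsf C$ has no real spectrum. Let $\Pi\in M_2(\cA)$ be its Riesz projection for the lower half-plane. Moving the contour onto the real axis gives $\Pi_{12}=\frac i2Ha$, which is invertible.

The first coordinate maps the range of $\Pi$ onto $L_2$, because $\Pi(0,v)=(\Pi_{12}v,\Pi_{22}v)$. It is also injective there, because $\Pi(0,v)=(0,v)$ forces $\Pi_{12}v=0$. Hence the range of $\Pi$ is the graph of $-\mu$, where $\mu=-\Pi_{22}\Pi_{12}^{-1}\in\cA$. This graph is invariant under $\mathsf C$, which means that $a\mu^2-2b\mu+c=0$. The restriction of $\mathsf C$ to it is similar to $-\mu$, so $\spec(\mu)\subseteq\{\Im z>0\}$.

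The elements $X=2b-a\mu-\mu^*a$ and $X\mu=c-\mu^*a\mu$ are both self-adjoint. Thus $L(X)=0$, so $X=0$ and $c=\mu^*a\mu$. This is the factorisation. For any other $\mu$ as in the statement, the graph of $-\mu$ is invariant under $\mathsf C$ with spectrum in the lower half-plane. It therefore lies in the range of $\Pi$, and uniqueness follows.

Finally, for real $t$,
$$\mu\,x(t,1)^{-1}-x(t,1)^{-1}\mu^*=a^{-1}(t+\mu^*)^{-1}-(t+\mu)^{-1}a^{-1}.$$
The principal value integrals of $(t+\mu^*)^{-1}$ and $(t+\mu)^{-1}$ over $\mathbb R$ are $i\pi$ and $-i\pi$. This gives \eqref{eq:muH}.
\end{proof}

Put $A=D_1+\mu D_2$ and $A^\dagger=D_1+D_2\mu^*$. If $P$ has principal symbol $x$, then $P-A^\dagger aA=v_1D_1+v_2D_2+v_0$ for some $v_j\in\cA$. As $L$ is bijective, the system
\begin{equation}\label{eq:phipsi}
\phi+\psi=v_1,\qquad\mu^*\phi+\psi\mu=v_2
\end{equation}
has a unique solution, with $\phi=L^{-1}(v_1\mu-v_2)$. Consequently, for a unique $E\in\cA$,
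\begin{equation}\label{eq:Bochner}
P=(A^\dagger+\psi a^{-1})\,a\,(A+a^{-1}\phi)+E.
\end{equation}

\begin{prop}\label{prop:total}
For $P$ as in \eqref{eq:Bochner} and every density $\nu$,
$$\tau(I_2(\nu^{-1}P))=-\pi\,\tau(HE).$$
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:variation} three times.

First let $P_s=y_sP$ with $y_s=1-s+s\nu^{-1}$. These operators are parabolic, since $y_sx(u)$ is similar to $y_s^{1/2}x(u)y_s^{1/2}$. Here $\dot p_s\star p_s^{-1}=\dot y_sy_s^{-1}$ has residue zero. So we may assume $\nu=1$.

Next let $P_s=P-(1-s)E$. Then $\res(\dot p_s\star p_s^{-1})=\int_{\mathbb S^1}\tau(Ex(u)^{-1})\,du=2\pi\tau(HE)$. It remains to prove that $\tau(I_2(P-E))=0$.

For suitable $f,f'\in\cA$, the symbol of $P-E$ is the value at $s=1$ of $p_s=\ell_s'\star a_s\star\ell_s$, where
\begin{gather*}
\ell_s=\xi_1+\mu_s\xi_2+sf,\qquad\ell_s'=\xi_1+\mu_s^*\xi_2+sf',\\
\mu_s=(1-s)i+s\mu,\qquad a_s=1-s+sa.
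\end{gather*}
The spectrum of $\mu_s$ stays in the upper half-plane, so the principal part of $p_s$ is positive and invertible. At $s=0$ we get $\Delta$, and $I_2(\Delta)=0$. Since $\res$ is a trace,
$$\res(\dot p_s\star p_s^{-1})=\res(\dot\ell'_s\star\ell_s'^{-1})+\res(\dot a_sa_s^{-1})+\res(\dot\ell_s\star\ell_s^{-1}).$$
The middle term vanishes. For the last term, put $R=(\xi_1+\mu_s\xi_2)^{-1}$. The components of $\ell_s^{-1}$ are obtained from $R$ by repeatedly applying $-R(D_1+\mu_sD_2+sf)$, and $D_i(R)=-\xi_2RD_i(\mu_s)R$. Also, $\dot\ell_s$ does not involve $\xi_1$. So the component $F$ of degree $-2$ of $\dot\ell_s\star\ell_s^{-1}$ is a finite sum of terms $\xi_2^j\,b_0Rb_1\cdots Rb_{j+2}$, with $j\geq0$ and $b_i\in\cA$.

Such an $F$ is even. Moreover, $t\mapsto F(t,1)$ is holomorphic on the closed upper half-plane and is $O(|t|^{-2})$ there. By Cauchy's theorem,
$$\int_{\mathbb S^1}F(u)\,du=2\int_{\mathbb R}F(t,1)\,dt=0.$$
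The first term vanishes in the same way, using the lower half-plane.
\end{proof}

\section{The Gauss--Bonnet theorem}\label{sct:GB}

\subsection{Hermitian metrics}
Let $g$ be a Hermitian metric and let $\nu$ be a density. Put $h^{ij}=\nu^{1/2}g^{ij}\nu^{1/2}$, and let $a=h^{11}$, $\mu$ and $H$ belong to $x(\xi)=\sum h^{ij}\xi_i\xi_j$. Define $Z\in\cA$ by
$$a\mu=h^{12}+iZ.$$
Since $a\mu+\mu^*a=h^{12}+h^{21}$, the element $Z$ is self-adjoint and $\mu^*a=h^{21}-iZ$. It is an analogue of the surface impedance in elasticity \cite{LB}.

Write $Z_g$ for the value of $Z$ when $\nu=1$. By the uniqueness in Lemma \ref{lem:factor}, passing from $1$ to $\nu$ replaces $\mu$ by $\nu^{-1/2}\mu\nu^{1/2}$. Hence
\begin{equation}\label{eq:covariance}
Z=\nu^{\frac12}Z_g\nu^{\frac12},\qquad H=\nu^{-\frac12}\tilde\nu(g)\nu^{-\frac12}.
\end{equation}

\begin{prop}\label{prop:chi}
The element $Z$ is positive and invertible. Let
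$$\phi=\int_0^\infty e^{-it\mu^*}\big(D_1(Z)+D_2(Z)\mu\big)e^{it\mu}\,dt.$$
Then
\begin{equation}\label{eq:DZ}
D_1(Z)=i(\mu^*\phi+\phi^*\mu),\qquad D_2(Z)=-i(\phi+\phi^*),
\end{equation}
so that $\phi=0$ if and only if $Z$ is a scalar. Moreover,
\begin{equation}\label{eq:chi}
\chi(g,\nu)=\pi\,\tau(H\phi^*a^{-1}\phi)-\pi\,\tau\big((D_1(H)+D_2(H)\mu^*)\phi\big).
\end{equation}
\end{prop}

\begin{proof}
The element $Y=\mu^*h^{11}\mu-\mu^*h^{12}-h^{21}\mu+h^{22}$ is positive and invertible, because the matrix $(h^{ij})$ is. Substituting $h^{12}=a\mu-iZ$, $h^{21}=\mu^*a+iZ$ and $h^{22}=\mu^*a\mu$ gives $L(Z)=iY$. By \eqref{eq:Sylvester}, $Z$ is positive and invertible.

The same substitutions show that $P=\sum D_ih^{ij}D_j$ satisfies
$$P=A^\dagger aA-i(D_1ZD_2-D_2ZD_1)=A^\dagger aA+iD_2(Z)D_1-iD_1(Z)D_2.$$
So \eqref{eq:phipsi} holds with $v_1=iD_2(Z)$ and $v_2=-iD_1(Z)$. By \eqref{eq:Sylvester}, its solution $\phi$ is the one in the statement. As $v_1$ and $v_2$ are self-adjoint, the pair $(\psi^*,\phi^*)$ solves \eqref{eq:phipsi} as well. Hence $\psi=\phi^*$, which proves \eqref{eq:DZ}.

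Applying \eqref{eq:Bochner} to the vector $1$, we find
$$E=-\phi^*a^{-1}\phi-D_1(\phi)-D_2(\mu^*\phi).$$
Now \eqref{eq:chi} follows from Proposition \ref{prop:total} and integration by parts.
\end{proof}

\subsection{Riemannian metrics}

\begin{lem}\label{lem:Riemannian}
Let $g$ be Riemannian and write $\tilde\nu=\tilde\nu(g)$. Then $Z_g=\tilde\nu^{-1}$. The matrix $g_0=\tilde\nu^{-1/2}g\tilde\nu^{-1/2}$ has commuting self-adjoint entries and determinant $1$.
\end{lem}

\begin{proof}
Write $g^{-1}=a^{1/2}\left(\begin{smallmatrix}1&b'\\b'&c'\end{smallmatrix}\right)a^{1/2}$ with $a=g^{11}$ and with $b',c'$ self-adjoint. The Schur complement $c'-b'^2$ is positive and invertible, and
$$a^{1/2}g_{12}a^{1/2}=-b'(c'-b'^2)^{-1}.$$
The left-hand side is self-adjoint, so $b'$ commutes with $y=(c'-b'^2)^{1/2}$. It follows that $\mu=a^{-1/2}(b'+iy)a^{1/2}$ is the element of Lemma \ref{lem:factor} for $\nu=1$. Thus $Z_g=a^{1/2}ya^{1/2}$, and
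$$\tilde\nu=a^{-1/2}\Big(\frac1\pi\int_{\mathbb R}\big((t+b')^2+y^2\big)^{-1}dt\Big)a^{-1/2}=a^{-1/2}y^{-1}a^{-1/2}=Z_g^{-1}.$$
Hence $v=y^{1/2}a^{1/2}\tilde\nu^{1/2}$ is unitary, and $g_0^{-1}=v^*\,y^{-1}\left(\begin{smallmatrix}1&b'\\b'&c'\end{smallmatrix}\right)v$. This matrix has commuting self-adjoint entries and determinant $1$, and so does its inverse.
\end{proof}

For a diagonal metric, the proof shows that $\tilde\nu(g)$ is the operator geometric mean of $g_{11}$ and $g_{22}$. In contrast, $\nu(g)=\exp\frac12(\log g_{11}+\log g_{22})$.

\begin{proof}[Proof of Theorem \ref{thm:GB}(i)]
By \eqref{eq:covariance} and Lemma \ref{lem:Riemannian}, we have $Z=\nu^{1/2}\tilde\nu(g)^{-1}\nu^{1/2}$ and $H=Z^{-1}$. So $D_j(H)=-HD_j(Z)H$. Using \eqref{eq:DZ}, cyclicity of $\tau$, and then \eqref{eq:muH}, we get
\begin{align*}
-\tau\big((D_1(H)+D_2(H)\mu^*)\phi\big)
&=i\tau\big(H(\mu^*\phi+\phi^*\mu)H\phi\big)-i\tau\big(H(\phi+\phi^*)H\mu^*\phi\big)\\
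&=i\tau\big(H\phi^*(\mu H-H\mu^*)\phi\big)\\
&=-2\tau(H\phi^*a^{-1}\phi).
\end{align*}
Therefore \eqref{eq:chi} becomes
$$\chi(g,\nu)=-\pi\big\|a^{-1/2}\phi Z^{-1/2}\big\|_2^2.$$
This is at most zero. It vanishes exactly when $Z$ is a scalar, that is, when $\nu$ is a multiple of $\tilde\nu(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hermitian}]
For $\nu=Z_g^{-1}$ we have $Z=1$ by \eqref{eq:covariance}. Then $\phi=0$ and $\chi(g,\nu)=0$, which proves (i).

For $\nu=\tilde\nu(g)$ we have $H=1$, so \eqref{eq:chi} gives $\chi(g,\nu)=\pi\|a^{-1/2}\phi\|_2^2\geq0$. Equality holds for Riemannian $g$ by Theorem \ref{thm:GB}(i).

Conversely, suppose that equality holds and that the $g_{ij}$ are self-adjoint. Then $Z=1-\epsilon$ for a real number $\epsilon$. By \eqref{eq:muH}, $\mu=\mu_0+ia^{-1}$ with $\mu_0$ self-adjoint. Hence
$$h^{12}=a\mu_0+i\epsilon,\qquad h^{22}=\mu_0a\mu_0+a^{-1},\qquad h^{22}-h^{21}a^{-1}h^{12}=(1-\epsilon^2)a^{-1}.$$
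The last element is invertible, so $\epsilon^2\neq1$. The $(1,2)$ entry of the inverse of $(h^{ij})$ is
$$\nu^{-1/2}g_{12}\nu^{-1/2}=-(1-\epsilon^2)^{-1}(\mu_0a+i\epsilon).$$
Its self-adjointness means that $a\mu_0-\mu_0a=2i\epsilon$. Applying $\tau$ gives $\epsilon=0$, so $a$ and $\mu_0$ commute. Then $h^{12}$ is self-adjoint, and therefore $g$ is Riemannian.
\end{proof}

\subsection{The density of Ha and Ponge}
Give $M_2(\cA)$ the trace $\tau_2=\tau\circ\tr$ and the associated norm $\|\cdot\|_2$. The inequality below is the exponential metric increasing property; see \cite{Bhatia} for matrices. We need its equality case.

\begin{lem}\label{lem:EMI}
Let $X,Y\in M_2(\cA)$ be self-adjoint, and let $M=\log(e^{X/2}e^Ye^{X/2})$. Then $\tau_2(M-X)=\tau_2(Y)$ and $\|M-X\|_2\leq\|Y\|_2$. If the two norms are equal, then $XY=YX$.
\end{lem}

\begin{proof}
Let $M_t=\log(e^{X/2}e^{tY}e^{X/2})$. The element $V_t=e^{tY/2}e^{X/2}e^{-M_t/2}$ is unitary, and $V_0=1$. Differentiating $e^{M_t}$ in two ways gives
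$$V_t^*YV_t=\int_{-1/2}^{1/2}e^{sM_t}\dot M_te^{-sM_t}\,ds=f(\operatorname{ad}M_t)\dot M_t,\qquad f(z)=\frac{\sinh(z/2)}{z/2}.$$
In particular $\tau_2(\dot M_t)=\tau_2(Y)$. The operator $\operatorname{ad}M_t$ is bounded and self-adjoint for the inner product of $\tau_2$, and $f>1$ on $\mathbb R\setminus\{0\}$. Hence $\|\dot M_t\|_2\leq\|Y\|_2$, with equality only if $V_t^*YV_t$ commutes with $M_t$. Now integrate over $[0,1]$. If $\|M_1-M_0\|_2=\|Y\|_2$, then by continuity equality holds at $t=0$, where $M_0=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GB}(ii)]
If the entries of $g$ commute, then $\nu(g)=\tilde\nu(g)=\sqrt{\det g}$ by Gelfand theory, and part (i) applies.

Conversely, suppose that $\chi(g,\nu(g))=0$. With $g_0$ as in Lemma \ref{lem:Riemannian}, put
$$X=\log\tilde\nu(g)\cdot1_2,\qquad Y=\log g_0,\qquad M=\log g.$$
Then $e^M=e^{X/2}e^Ye^{X/2}$. Since $g_0$ has commuting entries and determinant $1$, we have $\tr Y=0$. By part (i), $\nu(g)$ is a multiple of $\tilde\nu(g)$, so $\tr(M-X)$ is a scalar. This scalar is zero, because $\tau_2(M-X)=\tau_2(Y)=0$. Consequently both $Y$ and $M-X$ are orthogonal to $X$.

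We also have $Y=\log(e^{-X/2}e^Me^{-X/2})$, so Lemma \ref{lem:EMI} gives $\|Y+X\|_2\leq\|M\|_2$. By Pythagoras,
$$\|Y\|_2^2+\|X\|_2^2=\|Y+X\|_2^2\leq\|M\|_2^2=\|M-X\|_2^2+\|X\|_2^2.$$
Thus $\|Y\|_2\leq\|M-X\|_2$, and we are in the equality case of Lemma \ref{lem:EMI}. So $X$ commutes with $Y$, which means that $\tilde\nu(g)$ commutes with the entries of $g_0$. The entries of $g=\tilde\nu(g)g_0$ therefore commute with each other.
\end{proof}

\end{document}
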